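\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of Liouville-type theorems]{A short proof of Liouville-type theorems for fully nonlinear equations with boundary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville-type theorems of Liu and Zhanpeisov for fully nonlinear equations that degenerate at the boundary. The proof tests the solution with a single paraboloid on an interior ball and uses only the definition of viscosity solutions. It shows that bounded solutions vanish in every open set, so that the regularity of the domain, the continuity of the solution up to the boundary and the structure condition on the operator can all be removed. The same test applies to slowly growing solutions and to parabolic equations. Examples show that the growth rates we allow are sharp.
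\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of the Liouville property for the boundary-degenerate equation
\begin{equation}\label{elliptic}
u+F(x,\nabla u,\nabla^2u)=0\quad\text{in $\Omega$,}
\end{equation}
with no boundary condition. Here $\Omega\subset\R^n$ is a nonempty open set, $F:\Omega\times\R^n\times\Sn\to\R$, and $\Sn$ is the space of symmetric $n\times n$ matrices with the operator norm. The model case is the linear equation
\[
Q(x)u-\Delta u-\la b(x),\nabla u\ra=0
\]
with a positive potential $Q$ that blows up at $\partial\Omega$. Biagi and Punzo \cite{BiPu} showed by integral estimates that, if the blow-up is fast enough, this equation has no nontrivial bounded solutions. Liu and Zhanpeisov \cite{LZ} then treated viscosity solutions of \eqref{elliptic}, and their work is our starting point.

Let us recall their assumptions, keeping their labels. We write $d(x)$ for the distance from $x$ to $\partial\Omega$. A modulus of continuity is a continuous increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.
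\begin{enumerate}
\item[(F1)] (Continuity) $F$ is continuous.
\item[(F2)] (Ellipticity) $F(x,p,X)$ is nonincreasing in $X$.
\item[(F3)] (Degeneracy) Every modulus of continuity $\omega$ satisfies
\[
\lim_{\delta\to0}\ \sup\Big\{|F(x,p,X)|:\ x\in\Omega,\ d(x)\le\delta,\ |p|\le\frac{\omega(\delta)}{\delta},\ |X|\le\frac{\omega(\delta)}{\delta^2}\Big\}=0.
\]
\item[(F4)] (Zero solution) $\displaystyle\lim_{\vep\to0}\ \sup\big\{|F(x,p,X)|:\ x\in\Omega,\ |p|\le\vep,\ |X|\le\vep\big\}=0$.
\end{enumerate}
If $\Omega=\R^n$, we set $d\equiv\infty$ and regard (F3) as void.

Under (F1)--(F4), it is proved in \cite{LZ} that a bounded solution $u$ vanishes in two situations. In \cite[Theorem 1.1]{LZ}, the domain satisfies an interior cone condition, called (A), and $u$ extends continuously to $\overline\Omega$. In \cite[Theorem 1.2]{LZ}, the domain is bounded and of class $C^2$, and $F$ satisfies a further structure condition, called (F5). Both results are contained in the following one.

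\begin{thm}[Liouville-type theorem for bounded solutions]\label{thm main}
Let $\Omega\subset\R^n$ be open and let $F$ satisfy (F3) and (F4). Then every viscosity subsolution of \eqref{elliptic} that is bounded above is nonpositive, and every viscosity supersolution that is bounded below is nonnegative. In particular, every bounded viscosity solution vanishes identically.
\end{thm}

The word ``bounded'' does not appear in the displayed statement of \cite[Theorem 1.1]{LZ}, but boundedness is assumed in the sentence that introduces it and is used in its proof. In a bounded domain it follows from continuity up to the boundary. In an unbounded domain the statement is false without a growth restriction; see Example \ref{ex linear}.

The proof in \cite{LZ} first derives the boundary condition $u=0$ by a doubling of variables adapted from Soner's work on state constraints \cite{So}, and then applies the maximum principle. For \cite[Theorem 1.2]{LZ}, a global H\"older estimate based on the Crandall--Ishii lemma is needed to produce boundary values in the first place.

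Our observation is that boundary values play no role. Let $z\in\Omega$ be a point where $u$ is within $\vep$ of its supremum. On a ball around $z$ of radius comparable to
\[
\rho(z):=\min\{1,d(z)\},
\]
we can touch $u$ from above by a paraboloid with slope $O(\vep/\rho)$ and Hessian $O(\vep/\rho^2)$. These are exactly the sizes at which (F3) and (F4) make $F$ small. The equation then says that $u$ is at most a small number at the contact point, and hence that $\sup u\le0$.

Since this test takes place in a single ball, it also applies to some unbounded solutions. Set
\[
\ell(x):=|x|+\log\frac1{\rho(x)},\quad x\in\Omega.
\]

\begin{thm}[Liouville-type theorem for slowly growing solutions]\label{thm growth}
Let $\Omega\subset\R^n$ be open and let $F$ satisfy (F3) and (F4). If $u$ is a viscosity solution of \eqref{elliptic} with $u(x)=o(\ell(x))$ as $\ell(x)\to\infty$, then $u\equiv0$.
\end{thm}

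Section \ref{sec:test} contains the two short ingredients of the proof, and Section \ref{sec:liouville} deduces both theorems. In Section \ref{sec:parabolic} we obtain the parabolic results \cite[Theorems 4.4 and 4.5]{LZ} in the same way, again under fewer assumptions. Section \ref{sec:example} gives examples, two of which show that $o(\ell)$ cannot be replaced by $O(\ell)$. We do not reprove the implicit boundary conditions and the H\"older estimate of \cite{LZ}, which hold under different hypotheses and are of independent interest.

We close the introduction by relating the argument to earlier work.

(1) Perturbing a function near an almost maximal point is a classical device. It underlies the maximum principles of Omori \cite{Om} and Yau \cite{Ya} and the variational principle of Ekeland \cite{Ek}; see \cite{PZ,MP} for the viscosity setting. Proposition \ref{prop test} below is a local Euclidean form of this device, with lengths measured in the metric $\rho^{-2}|dx|^2$. Intrinsic metrics were used for uniqueness in linear parabolic problems by Ishige and Murata \cite{IM}. What we add is the remark that (F3) and (F4) together form one smallness condition in this metric, after which the classical device suffices.

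(2) Bardi, Cesaroni and Rossi \cite{BCR} proved Liouville-type theorems for boundary-degenerate Bellman equations under the growth condition $o(\log(1/d))$, using $-\log d$ as a Lyapunov function. Their equations have no zeroth order term, and they assume an inward drift condition and the strong maximum principle. A logarithmic penalty also appears in the H\"older estimate of \cite{LZ}. These arguments differentiate $d$, which calls for either a $C^2$ boundary or a doubling of variables with Lipschitz coefficients. We use only that $d$ is $1$-Lipschitz.

\section{Interior tests}\label{sec:test}

We begin with the notion of solution, for which the standard reference is \cite{CIL}. The classes of real-valued upper and lower semicontinuous functions on a set $S$ are denoted by $USC(S)$ and $LSC(S)$.

\begin{defi}\label{def}
A function $u\in USC(\Omega)$ is a viscosity subsolution of \eqref{elliptic} if
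\[
u(y)+F(y,\nabla\varphi(y),\nabla^2\varphi(y))\le0
\]
for every $\varphi\in C^2(\Omega)$ and every local maximum point $y\in\Omega$ of $u-\varphi$. A function $u\in LSC(\Omega)$ is a viscosity supersolution if the opposite inequality holds at local minimum points. A viscosity solution is a function with both properties.
\end{defi}

From now on we drop the word ``viscosity''. Our first step is to merge (F3) and (F4) into one condition. For $\vep>0$, define
\[
\kappa(\vep):=\sup\Big\{|F(x,p,X)|:\ x\in\Omega,\ |p|\le\frac{\vep}{\rho(x)},\ |X|\le\frac{\vep}{\rho(x)^2}\Big\}\in[0,\infty].
\]

\begin{lem}[Uniform degeneracy]\label{lem kappa}
If (F3) and (F4) hold, then $\kappa(\vep)\to0$ as $\vep\to0$.
\end{lem}

\begin{proof}
Otherwise, since $\kappa$ is nondecreasing, there are $\eta>0$ and $(x_k,p_k,X_k)$ such that, with $\delta_k=\rho(x_k)$,
\[
|p_k|\le\frac1{k\delta_k},\qquad |X_k|\le\frac1{k\delta_k^2},\qquad |F(x_k,p_k,X_k)|\ge\eta\qquad\text{for all $k\ge1$.}
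\]
If $\inf_k\delta_k>0$, then $p_k\to0$ and $X_k\to0$, contrary to (F4). The three inequalities remain true when we pass to a subsequence and renumber it, so we may assume that $1>\delta_1>\delta_2>\cdots\to0$. In particular $d(x_k)=\delta_k$. Linear interpolation gives a modulus of continuity $\omega$ with $\omega(\delta_k)=1/k$. For this $\omega$, the supremum in (F3) is at least $\eta$ at every $\delta=\delta_k$, a contradiction.
\end{proof}

The second step involves no equation and no assumption on $F$.

\begin{prop}[Test at an almost maximal point]\label{prop test}
Let $w\in USC(\Omega)$, $z\in\Omega$ and $\vep>0$. Suppose that
\begin{equation}\label{almost max}
w(x)<w(z)+\vep\quad\text{whenever $|x-z|\le\rho(z)/2$.}
\end{equation}
Then there are $y\in\Omega$ and a quadratic polynomial $\varphi$ such that $w-\varphi$ has a local maximum at $y$,
\[
w(y)\ge w(z)\qquad\text{and}\qquad |F(y,\nabla\varphi(y),\nabla^2\varphi(y))|\le\kappa(18\vep).
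\]
\end{prop}

\begin{proof}
Put $r=\rho(z)/2$ and $\varphi(x)=\vep|x-z|^2/r^2$. The closed ball $B$ with center $z$ and radius $r$ lies in $\Omega$. Let $y$ maximize $w-\varphi$ over $B$. Then
\[
w(y)\ge w(y)-\varphi(y)\ge w(z).
\]
On $\partial B$ we have $w-\varphi=w-\vep<w(z)$, so $y$ is an interior point of $B$. Since $\rho$ is $1$-Lipschitz, $\rho(y)\le3r$, and therefore
\[
|\nabla\varphi(y)|\le\frac{2\vep}{r}\le\frac{6\vep}{\rho(y)},\qquad
|\nabla^2\varphi(y)|=\frac{2\vep}{r^2}\le\frac{18\vep}{\rho(y)^2}.
\]
The bound on $F$ now follows from the definition of $\kappa$.
\end{proof}

\section{Liouville-type theorems}\label{sec:liouville}

\subsection{Nonexistence of nontrivial bounded solutions}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $u$ be a subsolution with $M=\sup_\Omega u<\infty$. Given $\vep>0$, choose $z\in\Omega$ with $u(z)>M-\vep$. Then \eqref{almost max} holds for $w=u$. With $y$ and $\varphi$ from Proposition \ref{prop test}, Definition \ref{def} gives
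\[
M-\vep<u(z)\le u(y)\le-F(y,\nabla\varphi(y),\nabla^2\varphi(y))\le\kappa(18\vep).
\]
Letting $\vep\to0$, we get $M\le0$ by Lemma \ref{lem kappa}.

If $u$ is a supersolution bounded below, apply this to $-u$. It is a subsolution for the operator $-F(x,-p,-X)$, which also satisfies (F3) and (F4).
\end{proof}

\begin{rmk}
For bounded $\Omega$, the variant in \cite[Remark 3.2]{LZ} assumes $F(x,0,0)=0$ in place of (F4). This case is covered too, because (F4) then follows from (F1) and (F3). Indeed, let $\eta>0$. By (F3) with $\omega(\delta)=\delta$, there is $\delta\in(0,1)$ such that $|F(x,p,X)|\le\eta$ for $d(x)\le\delta$ and $|p|,|X|\le1$. On the compact set $\{x\in\Omega: d(x)\ge\delta\}$, the same bound holds for small $p$ and $X$ by uniform continuity.
\end{rmk}

\subsection{Nonexistence of nontrivial slowly growing solutions}

Only the choice of the point $z$ has to be changed.

\begin{proof}[Proof of Theorem \ref{thm growth}]
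The function $\ell$ is nonnegative and its sublevel sets are compact subsets of $\Omega$. Hence $M_\vep=\sup_\Omega(u-\vep\ell)$ is finite for each $\vep>0$. Choose $z\in\Omega$ with $u(z)-\vep\ell(z)>M_\vep-\vep$. If $|x-z|\le\rho(z)/2$, then $\rho(x)\ge\rho(z)/2$, so $\ell(x)-\ell(z)\le\frac12+\log2<2$ and
\[
u(x)\le M_\vep+\vep\ell(x)<u(z)+3\vep.
\]
Proposition \ref{prop test}, with $3\vep$ in place of $\vep$, and the subsolution property yield $u(z)\le\kappa(54\vep)$. Thus every $x_0\in\Omega$ satisfies
\[
u(x_0)-\vep\ell(x_0)\le M_\vep<u(z)+\vep\le\kappa(54\vep)+\vep.
\]
Letting $\vep\to0$ gives $u(x_0)\le0$. The same argument applies to $-u$.
\end{proof}

\section{Extension to parabolic equations}\label{sec:parabolic}

Let $0<T<\infty$ and $H:\Omega\times\R\times\R^n\times\Sn\to\R$. We consider
\begin{equation}\label{parabolic}
u_t+H(x,u,\nabla u,\nabla^2u)=0\quad\text{in $\Omega\times(0,T)$.}
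\end{equation}
An upper semicontinuous $u$ is a subsolution if $\psi_t+H(x,u,\nabla\psi,\nabla^2\psi)\le0$ at each local maximum point of $u-\psi$ in $\Omega\times(0,T)$, for every $\psi\in C^2(\Omega\times(0,T))$. Supersolutions and solutions are defined as before. We combine Proposition \ref{prop test} with the usual penalization in time, as in \cite{CIL,LZ}.

\begin{thm}[Parabolic Liouville-type theorem]\label{thm parabolic}
Let $\Omega\subset\R^n$ be open. Assume that $H(x,r,p,X)$ is nondecreasing in $r$ and that $F(x,p,X):=H(x,0,p,X)$ satisfies (F3) and (F4). If $u\in USC(\Omega\times[0,T))$ is a subsolution of \eqref{parabolic} that is bounded above and $u(\cdot,0)\le0$ in $\Omega$, then $u\le0$. In particular, a bounded solution $u\in C(\Omega\times[0,T))$ with $u(\cdot,0)=0$ vanishes identically.
\end{thm}

\begin{proof}
Suppose that $u$ is positive somewhere. Fix $\sigma>0$ so small that
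\[
v(x,t):=u(x,t)-\frac{\sigma}{T-t}
\]
is positive somewhere. Since $u$ is bounded above, setting $v(\cdot,T)=-\infty$ makes $v$ upper semicontinuous on $\Omega\times[0,T]$. By compactness of $[0,T]$, the function $w(x):=\max_{0\le t\le T}v(x,t)$ is well defined and belongs to $USC(\Omega)$. Moreover, $0<M:=\sup_\Omega w<\infty$.

For $0<\vep<M$, choose $z$ with $w(z)>M-\vep$, and take $y$ and $\varphi$ from Proposition \ref{prop test}. Pick $s$ with $v(y,s)=w(y)>0$. Then $0<s<T$ and $u(y,s)>0$. Since $v(x,t)\le w(x)$, the function $v(x,t)-\varphi(x)$ has a local maximum at $(y,s)$. The subsolution property and the monotonicity of $H$ give
\[
\frac{\sigma}{T^2}\le\frac{\sigma}{(T-s)^2}\le-H(y,u(y,s),\nabla\varphi(y),\nabla^2\varphi(y))\le-F(y,\nabla\varphi(y),\nabla^2\varphi(y)).
\]
Thus $\sigma/T^2\le\kappa(18\vep)$, which contradicts Lemma \ref{lem kappa} for small $\vep$. For the last assertion, apply the result also to $-u$ and the operator $-H(x,-r,-p,-X)$.
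\end{proof}

\begin{rmk}
The choice $H=r+F$ gives \cite[Theorem 4.5]{LZ}, without its two structure conditions (F5), (F6) and without uniform attainment of the initial data.

In \cite[Theorem 4.4]{LZ}, $H$ is continuous and nondecreasing in $r$, and $H(x,0,p,X)$ satisfies (F4). It is also assumed that, for some $G\in C(\partial\Omega\times\R)$ and each modulus of continuity $\omega$, the supremum $\eta(\delta)$ of $|H(x,r,p,X)-G(\xi,r)|$ over
\[
x\in\Omega,\quad \xi\in\partial\Omega,\quad |x-\xi|\le\delta,\quad r\in\R,\quad |p|\le\omega(\delta)/\delta,\quad |X|\le\omega(\delta)/\delta^2
\]
tends to $0$ with $\delta$. For $d(x)\le\delta$, take a nearest boundary point $\xi$ and compare both $H(x,0,p,X)$ and $H(x,0,0,0)=0$ with $G(\xi,0)$. This gives $|H(x,0,p,X)|\le2\eta(\delta)$, so (F3) holds. Hence Theorem \ref{thm parabolic} contains that result as well.
\end{rmk}

\section{Examples}\label{sec:example}

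To apply our theorems, only the size of the coefficients has to be checked. Note that the converse of Lemma \ref{lem kappa} is immediate: the suprema in (F3) and (F4) are at most $\kappa(\omega(\delta))$ and $\kappa(\vep)$, respectively.

\begin{example}[Isaacs and Hamilton--Jacobi equations in arbitrary open sets]
Consider
\[
u-\inf_{\theta}\sup_{\lambda}\big\{\tr(A_{\lambda,\theta}(x)\nabla^2u)+\la b_{\lambda,\theta}(x),\nabla u\ra\big\}=0\quad\text{in $\Omega$,}
\]
where $0\le A_{\lambda,\theta}\le C\rho^2I_n$ and $|b_{\lambda,\theta}|\le C\rho$ for all indices $\lambda,\theta$. Here $\kappa(\vep)\le(n+1)C\vep$, so every bounded solution is zero. Likewise, for
\[
u+a(x)|\nabla u|^m=0\quad\text{in $\Omega$}
\]
with $m>0$ and $|a|\le C\rho^m$, we have $\kappa(\vep)\le C\vep^m$. Unlike in \cite[Section 5]{LZ}, no Lipschitz condition on the coefficients is needed, and $\Omega$ may have cusps, slits or punctures.
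\end{example}

The next two equations satisfy all of (F1)--(F4) and have a nontrivial solution with $0<u\le\ell$. We write $a^+=\max\{a,0\}$.

\begin{example}[Linear growth at infinity]\label{ex linear}
Let $\Omega=(0,\infty)$ and $F(x,p,X)=-x(2p-1)^+$. Then (F1) and (F2) are clear, and (F4) holds because $F=0$ for $|p|\le1/2$. If $x\le\delta$ and $|p|\le\omega(\delta)/\delta$, then $|F|\le2x|p|\le2\omega(\delta)$, which proves (F3). The function $u(x)=x$ solves \eqref{elliptic} and is smooth up to the boundary.
\end{example}

\begin{example}[Logarithmic growth at the boundary]
Let $\Omega=(0,1)$ and $F(x,p,X)=(2x|p|-1)^+\log x$. Again (F1), (F2) and (F4) hold. To check (F3), let $|p|\le\omega(\delta)/\delta$ with $\omega(\delta)\le1/2$. If $x\le\delta$, then $F=0$. If $1-x\le\delta$, then $x|\log x|\le1-x$ gives $|F|\le2\omega(\delta)$. The function $u(x)=\log(1/x)$ solves \eqref{elliptic}.
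\end{example}

Thus neither term of $\ell$ in Theorem \ref{thm growth} can be replaced by one of faster growth under (F1)--(F4) alone.

\end{document}
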